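\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Isometric extensions]{A Short Proof of the Rigidity and Flexibility of Isometric Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Inauen proved that the $C^{1,\theta}$ isometric extensions of a smooth isometric embedding of a hypersurface obey a constraint along the hypersurface if $\theta>\frac12$, and can violate it if $\theta<\frac12$. We give a short, self-contained proof of their theorem, in the same codimension and for $C^1$ metrics. It also settles the remaining case $\theta=\frac12$, which is flexible. The construction rests on one local statement: a nonnegative Lipschitz multiple of the Euclidean metric can be added to a $C^{1,1/2}$ immersion with Lipschitz induced metric, without loss of regularity and without changing the map where the multiple vanishes. As a byproduct, compact $n$-manifolds with Lipschitz metrics have $C^{1,1/2}$ isometric embeddings into $\R^{n(n+2)}$.
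\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

Let $(\mathcal M,g)$ be a compact Riemannian manifold of dimension $n\geq2$, and write $e$ for the Euclidean metric of $\R^m$. A $C^1$ map $u:\mathcal M\to\R^m$ is isometric if $u^\sharp e=g$. In a chart this reads
\[
\nabla u^T\nabla u=g,
\]
a system of $n_*=\frac{n(n+1)}2$ equations.

By the work of Nash and Kuiper \cite{Nash54,Kui55}, $C^1$ solutions are abundant already in codimension one. This remains true in $C^{1,\theta}$ for small $\theta$ (see \cite{CDS12,DIS18,CS22}, and \cite{In26} for the current range), whereas closed positively curved surfaces in $\R^3$ are rigid for $\theta>\frac23$ by a theorem of Borisov (see \cite{CDS12}). Gromov \cite{Gro17} asked whether the transition occurs at $\theta=\frac12$. In large codimension, K\"all\'en \cite{K78} obtained $C^{1,\theta}$ solutions for all $\theta<\frac\beta2$ when $g\in C^\beta$, $0<\beta\leq2$. For recent local results of this type in lower codimension we refer to \cite{Lew25,LL26,IL26}.

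The exponent $\frac12$ does become a threshold when $u$ is prescribed on a hypersurface. This extension problem goes back to Jacobowitz \cite{Jac74}. One-sided extensions of class $C^1$ were constructed by Hungerb\"uhler and Wasem \cite{HW17}, and local ones of class $C^{1,\theta}$, for small $\theta$, by Cao and Sz\'ekelyhidi \cite{CS19}. De Lellis and Inauen \cite{DI20} discovered that $\frac12$ is critical for spherical caps with prescribed boundary, and Cao and Inauen \cite{CI24} proved the same for general hypersurfaces. The aim of this paper is a simpler proof of the latter result.

The setting is as follows. The manifold $\mathcal M$ is smooth and $g$ is of class $C^1$. We take $\mathcal M$ to be closed, as we may after extending it. Let $\Sigma\subset\mathcal M$ be a smooth closed hypersurface with a unit normal vectorfield $\nu$; in the oriented situation of \cite{CI24}, $\nu$ is the one given by the orientation. Let $f:\Sigma\to\R^m$ be a smooth isometric embedding. We write $L(X,X)=g(\nabla_XX,\nu)$ for the second fundamental form of $\Sigma$ in $\mathcal M$, and $\bar L$ for the vector valued second fundamental form of $f$. The condition of Hungerb\"uhler and Wasem asks for a smooth map $\mu:\Sigma\to\R^m$ such that
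\begin{equation}\label{e:HW}
|\mu|=1,\qquad \mu\perp df(T\Sigma),\qquad \langle\mu,\bar L\rangle-L\ \text{ is positive definite on }T\Sigma.
\end{equation}
We identify a neighborhood of $\Sigma$ smoothly with $\Sigma\times\,]-1,1[$, so that $\Sigma=\{t=0\}$ and $g(\partial_t,\nu)>0$ on $\Sigma$, and we set $\Sigma_\epsilon^+=\Sigma\times[0,\epsilon[$. In \cite{CI24} the one-sided neighborhoods are defined by the normal exponential map, which need not be available for a $C^1$ metric. When it is, each of those neighborhoods contains one of ours and conversely, so the choice does not affect the theorem below. Finally, $\mathcal I^\theta_m(\Sigma_\epsilon^+)$ denotes the set of $C^{1,\theta}$ isometric embeddings $u:(\Sigma^+_\epsilon,g)\to\R^m$ with $u|_\Sigma=f$.

\begin{theorem}\label{t:main}
In this setting assume \eqref{e:HW}, and let $X$ be a vectorfield tangent to $\Sigma$.
\begin{enumerate}
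\item If $\theta>\frac12$ and $m\geq n+1$, every $u\in\mathcal I^\theta_m(\Sigma_\epsilon^+)$ satisfies $\langle du(\nu),\bar L(X,X)\rangle=L(X,X)$.
\item If $m\geq n+2n_*$, there are $\epsilon>0$ and $u\in\mathcal I^{1/2}_m(\Sigma_\epsilon^+)$ with $du(\nu)=\mu$ on $\Sigma$. In particular $u\in\mathcal I^\theta_m(\Sigma_\epsilon^+)$ for every $\theta\leq\frac12$, and $\langle du(\nu),\bar L(X,X)\rangle>L(X,X)$ wherever $X\neq0$.
\end{enumerate}
\end{theorem}

For $\theta\neq\frac12$ this is \cite[Theorem 1.1]{CI24}. To our knowledge the case $\theta=\frac12$ is new.

In \cite{CI24}, part (1) is deduced from the distributional connection of \cite{DI20}. Here it follows from an integration by parts. The proof of part (2) in \cite{CI24} first produces an \emph{adapted short embedding} by means of a Whitney decomposition. Following \cite{CS22}, it then makes this map isometric on the successive skeleta of a triangulation. Each skeleton needs an infinite iteration, with weighted estimates on second derivatives and on the gradient of the metric error, and costs a little of the exponent.

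We avoid all of this by allowing the starting map to be as rough as the final one. Proposition \ref{p:local} adds a tensor $r\,\Id$, with $r\geq0$ Lipschitz and supported in a chart, to a $C^{1,1/2}$ immersion whose induced metric is Lipschitz. The result is a map of the same kind, so the charts can simply be treated one after another, and $\Sigma$ is just a part of the set $\{r=0\}$. The iteration behind the proposition has geometric parameters and involves only first derivatives of the iterates. Its key point is that a rough immersion can be glued to its own mollification at a quadratically small cost in the metric (Lemma \ref{l:tangential}).

The other ingredients are borrowed. The perturbations are Nash's spirals \cite{Nash54}. Absorbing their errors into the amplitudes is K\"all\'en's idea \cite{K78}, also used in \cite{DI20,CI24} and isolated in \cite{Mar24}; we need only three explicit linear corrections. Mollifying the map at each stage and estimating the resulting commutator comes from \cite{CDS12}, which builds on \cite{CET94}. Cut-offs adapted to the stages were used to preserve boundary values in \cite{HW17,DI20}. The initial short extension is that of \cite{HW17,CS19,CI24}, modified to suit a $C^1$ metric.

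The same proposition gives \cite[Theorem 1.2]{CI24}, again including the endpoint.

\begin{theorem}\label{t:global}
Let $\mathcal M$ be a compact $n$-manifold with a Lipschitz metric $g$. Then $(\mathcal M,g)$ has infinitely many pairwise noncongruent $C^{1,1/2}$ isometric embeddings into $\R^{n+2n_*}$.
\end{theorem}

Section \ref{s:rigidity} contains the proof of Theorem \ref{t:main}~(1). Four elementary lemmas are collected in Section \ref{s:prelim}, and the iteration is carried out in Section \ref{s:iteration}. Theorem \ref{t:main}~(2) and Theorem \ref{t:global} are deduced in Sections \ref{s:flexibility} and \ref{s:global}. Only textbook facts are used without proof.

\section{Proof of Theorem \ref{t:main}~(1): Rigidity part}\label{s:rigidity}

The claim is pointwise in $X$. Fix $p\in\Sigma$ with $X_p\neq0$, and coordinates $x$ on $\Sigma$ near $p$ with $\partial_1=X$ at $p$. Along $\Sigma$ write $\partial_t=\alpha\nu+Y$, where $\alpha>0$ and $Y$ is tangent to $\Sigma$.

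Suppose first only that $u$ is $C^1$, and that $u=f$ and $u^\sharp e=g$ at the points of $\Sigma$. Then $\partial_tu=\alpha\,du(\nu)+df(Y)$ on $\Sigma$, with $du(\nu)\perp df(T\Sigma)$. The Gauss formulas for $f$ and for $\Sigma\subset\mathcal M$ give
\begin{align*}
\langle\partial_1^2f,\partial_tu\rangle&=g(\nabla^\Sigma_{\partial_1}\partial_1,Y)+\alpha\langle du(\nu),\bar L_{11}\rangle,\\
\partial_1g_{1t}-\tfrac12\partial_tg_{11}=g(\nabla_{\partial_1}\partial_1,\partial_t)&=g(\nabla^\Sigma_{\partial_1}\partial_1,Y)+\alpha L_{11}.
\end{align*}
Subtracting, we obtain on $\Sigma$
\begin{equation}\label{e:gauss}
\partial_tg_{11}-2\partial_1g_{1t}+2\langle\partial_1^2f,\partial_tu\rangle=2\alpha\big(\langle du(\nu),\bar L_{11}\rangle-L_{11}\big).
\end{equation}

Now let $u\in\mathcal I^\theta_m(\Sigma^+_\epsilon)$ with $\theta>\frac12$, and put $z(x,t)=u(x,t)-f(x)$. Then $|\partial_1z|\leq Ct^\theta$ and
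\[
g_{11}(x,t)-g_{11}(x,0)=2\langle\partial_1f,\partial_1z\rangle+|\partial_1z|^2.
\]
For a test function $\psi(x)$ it follows that
\[
\int\psi\,\frac{g_{11}(x,t)-g_{11}(x,0)}t\,dx=-2\int\Big\langle\partial_1(\psi\,\partial_1f),\frac zt\Big\rangle dx+O(t^{2\theta-1}).
\]
Let $t\downarrow0$. Since $z/t\to\partial_tu(\cdot,0)$ locally uniformly and $\langle\partial_1f,\partial_tu\rangle=g_{1t}$ on $\Sigma$, we find
\[
\int\psi\,\partial_tg_{11}\,dx=-2\int\big(\partial_1\psi\,g_{1t}+\psi\langle\partial_1^2f,\partial_tu\rangle\big)dx=2\int\psi\big(\partial_1g_{1t}-\langle\partial_1^2f,\partial_tu\rangle\big)dx.
\]
So the left side of \eqref{e:gauss}, which is continuous, vanishes. This proves (1). \qed

\section{Preliminaries}\label{s:prelim}

From now on $m\geq n+2n_*$. Matrices carry the operator norm, and $\|\cdot\|_0$ is the supremum norm. We write $a\otimes b=ab^T$ and $\sym M=\frac12(M+M^T)$, and in a chart $v^\sharp e=\nabla v^T\nabla v$.

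\subsection{Mollification estimates}
Fix an even function $0\leq\varphi\in C_c^\infty(B_1)$ of integral one, and let $\varphi_\ell=\ell^{-n}\varphi(\cdot/\ell)$. For every $j\geq0$,
\begin{equation}\label{e:moll}
|\nabla^j(F*\varphi_\ell)(x)|\leq C_j\ell^{-j}\sup_{B_\ell(x)}|F|,\qquad\text{with }C_0=1.
\end{equation}
For $u\in C^{1,1/2}$ the difference $u*\varphi_\ell-u$ has size $\ell^{3/2}$. If $u^\sharp e$ is Lipschitz, its tangential part is smaller. The reason is a rudimentary form of Korn's inequality.

\begin{lemma}\label{l:tangential}
Let $u\in C^1(\bar B_\ell(x),\R^m)$ satisfy $|\nabla u(y)-\nabla u(x)|^2\leq H\ell$ and $|u^\sharp e(y)-u^\sharp e(x)|\leq H\ell$ for all $y\in\bar B_\ell(x)$. Then
\[
\big|\nabla u(x)^T(u*\varphi_\ell-u)(x)\big|\leq6H\ell^2.
\]
\end{lemma}

\begin{proof}
Assume $x=0$, and set $M=\nabla u(0)$ and $T(y)=M^T(u(y)-u(0)-My)$. As $\varphi$ is even, the vector to be estimated is $\int T\varphi_\ell$. From
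\[
2\sym\nabla T=u^\sharp e-u^\sharp e(0)-(\nabla u-M)^T(\nabla u-M)
\]
we get $|\sym\nabla T|\leq H\ell$. Hence $|\langle T(y)-T(z),y-z\rangle|\leq H\ell|y-z|^2$ for $y,z\in\bar B_\ell$. Since $T(0)=0$, the expression
\[
\langle T(y),z\rangle+\langle T(z),y\rangle=\langle T(y),y\rangle+\langle T(z),z\rangle-\langle T(y)-T(z),y-z\rangle
\]
is at most $6H\ell^3$ in absolute value. Integrating against $\varphi_\ell(y)\,dy$ removes the second term on the left. Thus $|\langle\int T\varphi_\ell,z\rangle|\leq6H\ell^3$ for all $|z|\leq\ell$.
\end{proof}

\subsection{Matrix decomposition}
We use two variants of Nash's decomposition \cite{Nash54}.

\begin{lemma}\label{l:basis}
There are $\omega_1,\dots,\omega_{n_*}\in\R^n$, linear forms $\Phi_1,\dots,\Phi_{n_*}$ on $\R^{n\times n}_{sym}$ and $\kappa=\kappa(n)\in\,]0,1[$ such that
\[
P=\sum_k\Phi_k(P)\,\omega_k\otimes\omega_k\quad\text{for all }P\in\R^{n\times n}_{sym},\qquad\Phi_k(\Id)=1,
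\]
and $\Phi_k(P)\geq\frac12A^2$ whenever $|P-A^2\Id|\leq13\kappa^2A^2$.
\end{lemma}

\begin{proof}
The tensor squares of the vectors $e_i+e_j$, $i\leq j$, are a basis of $\R^{n\times n}_{sym}$, and their sum $Q$ is positive definite. Take the vectors $Q^{-1/2}(e_i+e_j)$ as the $\omega_k$, and the coordinates in the basis $\{\omega_k\otimes\omega_k\}$ as the $\Phi_k$. The last claim holds for small $\kappa$ by linearity.
\end{proof}

\begin{lemma}\label{l:charts}
Let $\mathcal N$ be a smooth $n$-manifold without boundary, $S$ a continuous positive definite symmetric $(0,2)$-tensor on $\mathcal N$, and $\rho\geq0$ a compactly supported function such that $\rho S$ is Lipschitz. Then $\rho S$ is a finite sum of tensors, each of which has the form $r\,\Id$ in a suitable chart. Here $r\geq0$ is Lipschitz, vanishes on $\{\rho=0\}$, and has compact support in an open ellipsoid whose closure lies in the chart.
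\end{lemma}

\begin{proof}
Given $p\in\mathcal N$, take a chart in which $S(p)=\Id$. The matrices $P_k=\frac12(\omega_k\otimes\omega_k+n_*^{-1}\Id)$ are positive definite and add up to $\Id$. Their span therefore contains every $\omega_k\otimes\omega_k$, so they are a basis of $\R^{n\times n}_{sym}$. The coordinates of $S$ in this basis equal $1$ at $p$ and are positive on a small ball around $p$. On this ball $\rho S=\sum_kr_kP_k$ with Lipschitz functions $r_k\geq0$ which vanish where $\rho$ does. Cover $\supp\rho$ by finitely many such balls and multiply by a smooth partition of unity. In each of the resulting terms, a linear change of coordinates turns $P_k$ into $\Id$.
\end{proof}

\subsection{Normal vectorfields}
As in \cite{K78,DI20}, we obtain normals by perturbing those of a reference map.

\begin{lemma}\label{l:normal}
Let $\Omega\subset\R^n$ be bounded, open and convex, $\gamma\geq1$, and let $u\in C^1(\bar\Omega,\R^m)$ satisfy $\gamma^{-2}\Id\leq u^\sharp e\leq\gamma^2\Id$. There is $\ell_*>0$, depending on $u$ and $\gamma$, with the following property. If $\ell\leq\ell_*$ and $v\in C^1(\bar\Omega,\R^m)$ satisfies $\|\nabla v-\nabla u\|_0\leq\frac1{4\gamma}$, then on $\{x\in\Omega:\dist(x,\partial\Omega)>\ell\}$ the map $v*\varphi_\ell$ has $2n_*$ smooth orthonormal normal vectorfields $\zeta_k,\eta_k$, $1\leq k\leq n_*$, with
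\[
|\nabla^j\zeta_k|+|\nabla^j\eta_k|\leq C_j(n,m,\gamma)\,\ell^{-j}\qquad\text{for all }j\geq0.
\]
\end{lemma}

\begin{proof}
The normal bundle of $u$ is a continuous vector bundle over a compact convex set, hence trivial. Let $\xi$ be a continuous $m\times2n_*$ matrix field whose columns are orthonormal and normal to $u$. The singular values of the block matrix $(\nabla u,\xi)$ lie in $[\gamma^{-1},\gamma]$. By uniform continuity, for small $\ell$ the matrix $(\nabla v,\xi)*\varphi_\ell$ is within $\frac1{2\gamma}$ of $(\nabla u,\xi)$, so its singular values lie in $[\frac1{2\gamma},2\gamma]$. Its derivatives of order $j$ are bounded by $C_j\ell^{-j}$, by \eqref{e:moll}. Apply the Gram--Schmidt process to its columns and keep the last $2n_*$ vectors. This process is a smooth map on the set of injective matrices, and we evaluate it on a compact subset depending only on $n,m,\gamma$. The chain rule gives the estimates.
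\end{proof}

\section{Iteration proposition}\label{s:iteration}

We begin with the perturbation of a smooth map. The function $A$ below serves only as a pointwise bound and is never differentiated.

\begin{lemma}\label{l:spiral}
Let $U\subset\R^n$ be open, $A:U\to\,]0,\infty[$, $\ell>0$ and $K\geq1$. Let $\tilde v:U\to\R^m$ be smooth, with smooth orthonormal normal vectorfields $\zeta_k,\eta_k$, $1\leq k\leq n_*$, and let $P:U\to\R^{n\times n}_{sym}$ be smooth. Assume that for all $k$ and all $j\geq0$
\begin{equation}\label{e:spiral-hyp}
\begin{aligned}
|\nabla^j\zeta_k|+|\nabla^j\eta_k|&\leq C_j\ell^{-j},&\qquad|\nabla^{j+2}\tilde v|&\leq C_jA\ell^{-j-1},\\
|\nabla^jP|&\leq C_jA^2\ell^{-j},&\Phi_k(P)&\geq\tfrac12A^2.
\end{aligned}
\end{equation}
Then there is a smooth $w:U\to\R^m$ with $\nabla\tilde v^Tw=0$ and
\[
|(\tilde v+w)^\sharp e-\tilde v^\sharp e-P|\leq CA^2K^{-4},\qquad|\nabla^jw|\leq CA\,(K/\ell)^{j-1}\quad(j=0,1,2),
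\]
where $C$ depends only on $n$, $m$ and the $C_j$.
\end{lemma}

\begin{proof}
Let $\lambda=K/\ell$. In this proof, $F=O(h)$ means that $|\nabla^jF|\leq C'_j\,h\lambda^j$ on $U$ for every $j\geq0$, with constants depending only on $j,n,m$ and the constants in \eqref{e:spiral-hyp}. Thus $O(h)\,O(h')=O(hh')$ and $\lambda^{-1}\nabla O(h)=O(h)$. Set
\begin{align*}
D_k&=\sin(\lambda\omega_k\cdot x)\,\zeta_k+\cos(\lambda\omega_k\cdot x)\,\eta_k=O(1),\\
E_k&=\cos(\lambda\omega_k\cdot x)\,\zeta_k-\sin(\lambda\omega_k\cdot x)\,\eta_k=O(1),\\
G_k&=\lambda^{-1}\big(\sin(\lambda\omega_k\cdot x)\,\nabla\zeta_k+\cos(\lambda\omega_k\cdot x)\,\nabla\eta_k\big)=O(K^{-1}).
\end{align*}
For smooth amplitudes $a=(a_1,\dots,a_{n_*})$ let $w=\lambda^{-1}\sum_ka_kD_k$. Then $\nabla\tilde v^Tw=0$ and
\[
\nabla w=\sum_ka_kE_k\otimes\omega_k+R(a),\qquad R(a):=\sum_k\big(a_kG_k+\lambda^{-1}D_k\otimes\nabla a_k\big).
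\]
The vectors $D_k,E_k$ form an orthonormal family, and $\nabla\tilde v^T\nabla w=-\langle\nabla^2\tilde v,w\rangle$. Hence the error $\mathcal E(a):=(\tilde v+w)^\sharp e-\tilde v^\sharp e-P$ equals
\begin{equation}\label{e:error}
\mathcal E(a)=\sum_ka_k^2\,\omega_k\otimes\omega_k-P+\sum_ka_k\Lambda_k+\sum_{i,k}a_ia_k\Theta_{ik}+R(a)^TR(a),
\end{equation}
where
\[
\Lambda_k=-2\lambda^{-1}\langle\nabla^2\tilde v,D_k\rangle=O(AK^{-1}),\qquad\Theta_{ik}=2\sym(\omega_i\otimes G_k^TE_i)=O(K^{-1}).
\]

Start with the amplitudes $c_k=\Phi_k(P)^{1/2}$. By \eqref{e:spiral-hyp} and the chain rule,
\[
c_k=O(A),\qquad c_k^{-1}=O(A^{-1}),\qquad\lambda^{-1}\nabla c_k=O(AK^{-1}).
\]
So $R(c)=O(AK^{-1})$. The first two terms of \eqref{e:error} cancel for $a=c$, and therefore $\mathcal E(c)=O(A^2K^{-1})$.

Suppose now that $a=c+O(AK^{-1})$ and $\mathcal E(a)=O(A^2K^{-p})$ for some $p\geq1$. Put
\[
b_k=-\frac{\Phi_k(\mathcal E(a))}{2c_k}=O(AK^{-p}).
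\]
Since $R$ is linear, $R(a)=O(AK^{-1})$ and $R(b)=O(AK^{-p})$. Thus, when $a$ is replaced by $a+b$, each of the last three terms of \eqref{e:error} changes by $O(A^2K^{-p-1})$. Moreover $(a_k+b_k)^2-a_k^2=2c_kb_k+O(A^2K^{-p-1})$. Consequently
\[
\mathcal E(a+b)=\mathcal E(a)+2\sum_kc_kb_k\,\omega_k\otimes\omega_k+O(A^2K^{-p-1})=O(A^2K^{-p-1}),
\]
and still $a+b=c+O(AK^{-1})$. After three such corrections we have $\mathcal E(a)=O(A^2K^{-4})$ and $w=O(A\lambda^{-1})$.
\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{p:local}
For every $\gamma\geq1$ there is $\delta_*=\delta_*(n,m,\gamma)>0$ such that the following holds. Let $\Omega\subset\R^n$ be bounded, open and convex. Let $u\in C^{1,1/2}(\bar\Omega,\R^m)$ be such that $u^\sharp e$ is Lipschitz and $\gamma^{-2}\Id\leq u^\sharp e\leq\gamma^2\Id$. Let $r$ be a Lipschitz function with compact support in $\Omega$ and $0\leq r\leq\delta_*$. Then for every $\eps>0$ there is $\bar u\in C^{1,1/2}(\bar\Omega,\R^m)$ with
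\begin{gather*}
\bar u^\sharp e=u^\sharp e+r\,\Id,\qquad\bar u=u\ \text{ and }\ \nabla\bar u=\nabla u\ \text{ on }\{r=0\},\\
\|\bar u-u\|_0\leq\eps,\qquad\|\nabla\bar u-\nabla u\|_0\leq\tfrac1{4\gamma}.
\end{gather*}
\end{proposition}

\begin{proof}
All constants $C$, $C_j$, $\bar C$ depend only on $n,m,\gamma$ and $j$.

\medskip
{\bf Step 1. Parameters and inductive assumptions.}
For $q\geq0$ set
\[
\delta_q=\delta_*K^{-3q},\qquad\ell_q=\sigma\delta_q,\qquad\tau_q^2=K^{-4}\delta_q=K^{-1}\delta_{q+1},\qquad g_q=u^\sharp e+(r-\delta_q)_+\Id.
\]
The number $K\geq5$ will be fixed in Step 4, depending only on $n,m,\gamma$. The number $\delta_*$ is defined by $2\bar C\delta_*^{1/2}=\frac1{4\gamma}$, with $\bar C$ the constant in $(4)_q$ below. Let $H$ bound the Lipschitz constants of $u^\sharp e$ and $r$, and the square of the $\frac12$-H\"older seminorm of $\nabla u$. We choose $\sigma>0$ last, so small that
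\begin{equation}\label{e:small}
H\ell_q\leq\kappa^2\tau_q^2\ \text{ for all }q,\qquad\ell_0\leq\min\{\ell_*,\eps\},\qquad2\ell_0<\dist(\supp r,\partial\Omega).
\end{equation}
Here $\kappa$ and $\ell_*$ come from Lemmas \ref{l:basis} and \ref{l:normal}. The first condition just says $H\sigma\leq\kappa^2K^{-4}$. The convex open set $U=\{x\in\Omega:\dist(x,\partial\Omega)>\ell_0\}$ contains $\supp r$.

We construct maps $v_q\in C^1(\bar\Omega,\R^m)$ such that
\begin{itemize}
\item[$(1)_q$] $v_q=u$ on $\{r<\frac12\delta_q\}$;
\item[$(2)_q$] $\|v_q^\sharp e-g_q\|_0\leq\kappa^2\delta_q$;
\item[$(3)_q$] $|\nabla v_q(x)-\nabla v_q(y)|\leq\kappa\delta_q^{1/2}$ whenever $|x-y|\leq\ell_q$;
\item[$(4)_q$] $\ell_{q-1}^{-1}\|v_q-v_{q-1}\|_0+\|\nabla v_q-\nabla v_{q-1}\|_0\leq\bar C\delta_{q-1}^{1/2}$ if $q\geq1$.
\end{itemize}
We can take $v_0=u$, because $g_0=u^\sharp e$ and \eqref{e:small} holds. Suppose that $v_0,\dots,v_q$ have been constructed. By the choice of $\delta_*$,
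\begin{equation}\label{e:close}
\|\nabla v_q-\nabla u\|_0\leq\bar C\sum_{i\geq0}\delta_i^{1/2}\leq\tfrac1{4\gamma}.
\end{equation}
In Steps 2--4 we write $v,\delta,\ell,\tau$ for $v_q,\delta_q,\ell_q,\tau_q$, and $\delta'$ for $\delta_{q+1}$.

\medskip
{\bf Step 2. Mollification.}
We have $g_{q+1}=g_q+s\,\Id$ with $s=(\min\{r,\delta\}-\delta')_+$. The local size of the perturbation will be
\[
A=(s+\tau^2)^{1/2}.
\]
Note that $\tau\leq A\leq\delta^{1/2}$, and that $A=\tau$ where $r\leq\delta'$. We claim that for every $x\in U$, on the ball $\bar B_\ell(x)$,
\begin{equation}\label{e:local}
|s-s(x)|\leq\kappa^2A(x)^2,\qquad|v^\sharp e-g_q|\leq4\kappa^2A(x)^2,\qquad|\nabla v-\nabla v(x)|\leq2\kappa A(x).
\end{equation}
The first bound follows from \eqref{e:small}. If $r(x)\geq\delta/3$, then $A(x)^2\geq\delta/4$, and the other two follow from $(2)_q$ and $(3)_q$. If $r(x)<\delta/3$, then $r<\delta/2$ on $\bar B_\ell(x)$ by \eqref{e:small}. In that case $v=u$ and $v^\sharp e=g_q$ on this ball, and $|\nabla u-\nabla u(x)|\leq(H\ell)^{1/2}\leq\kappa\tau$. This proves \eqref{e:local}.

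On $U$ define the smooth maps
\[
\tilde v=v*\varphi_\ell,\qquad P=g_{q+1}*\varphi_\ell-\tilde v^\sharp e+\tau^2\Id.
\]
Fix $x\in U$ and let $F=\nabla v-\nabla v(x)$. Then $\nabla\tilde v=\nabla v(x)+F*\varphi_\ell$. Expanding $v^\sharp e$ and $\tilde v^\sharp e$ around the constant matrix $\nabla v(x)$, we see that the terms linear in $F$ cancel in $(v^\sharp e)*\varphi_\ell-\tilde v^\sharp e$. Hence
\[
P-A(x)^2\Id=\big[(s-s(x))\Id+g_q-v^\sharp e+F^TF\big]*\varphi_\ell-(F*\varphi_\ell)^T(F*\varphi_\ell).
\]
We evaluate these two identities and their derivatives at $x$, using \eqref{e:moll} and \eqref{e:local}. As $x$ is arbitrary, we obtain on $U$, for all $j\geq0$,
\begin{equation}\label{e:mollified}
\begin{aligned}
|P-A^2\Id|&\leq13\kappa^2A^2,&\qquad|\nabla^jP|&\leq C_jA^2\ell^{-j},\\
|\nabla\tilde v-\nabla v|&\leq2\kappa A,&|\nabla^{j+2}\tilde v|&\leq C_jA\ell^{-j-1}.
\end{aligned}
\end{equation}
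Since $\varphi$ is even, \eqref{e:local} also gives $|\tilde v-v|\leq2\kappa A\ell$.

\medskip
{\bf Step 3. Perturbation.}
By \eqref{e:close}, \eqref{e:mollified} and Lemmas \ref{l:basis} and \ref{l:normal}, the assumptions \eqref{e:spiral-hyp} hold. Let $w$ be given by Lemma \ref{l:spiral}, and set $V=\tilde v+w$. Then
\[
|V^\sharp e-g_{q+1}*\varphi_\ell-\tau^2\Id|\leq CA^2K^{-4}\leq C\tau^2,
\]
while $|g_{q+1}*\varphi_\ell-g_{q+1}|\leq2H\ell\leq2\tau^2$. Therefore, on $U$,
\begin{equation}\label{e:V}
|V^\sharp e-g_{q+1}|\leq C\tau^2,\qquad\ell^{-1}|V-v|+|\nabla V-\nabla v|\leq CA,\qquad|\nabla^2V|\leq C\delta^{1/2}K\ell^{-1}.
\end{equation}

\medskip
{\bf Step 4. Gluing.}
Let $\chi$ be the convolution of $\varphi_\ell$ with the indicator function of $\{r\geq\frac34\delta'\}$. Then $0\leq\chi\leq1$ and $|\nabla\chi|\leq C\ell^{-1}$. Since $H\ell\leq\delta'/5$, we have $\chi=1$ near $\{r\geq\delta'\}$ and $\chi=0$ on $\{r<\frac12\delta'\}$. In particular $\supp\chi\subset\supp r\subset U$. Define
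\[
v_{q+1}=v+\chi\,(V-v).
\]
Property $(1)_{q+1}$ is clear. Property $(4)_{q+1}$ follows from \eqref{e:V}, and this determines $\bar C$.

\emph{Verification of $(2)_{q+1}$.} We show that $|v_{q+1}^\sharp e-g_{q+1}|\leq C\tau^2$. Outside $U$ the left side vanishes, and on $\{r\geq\delta'\}$ the bound is contained in \eqref{e:V}. Let $x\in U$ with $r(x)<\delta'$. Then $v=u$ on $\bar B_\ell(x)$, and at $x$ we have $A=\tau$ and $g_{q+1}=u^\sharp e$. The difference $z=V-u$ satisfies $\ell^{-1}|z|+|\nabla z|\leq C\tau$ at $x$. Because $w$ is normal to $\tilde v$, its tangential part at $x$ is
\[
\nabla u^Tz=\nabla u^T(u*\varphi_\ell-u)+(\nabla u-\nabla\tilde v)^Tw.
\]
Lemma \ref{l:tangential}, \eqref{e:small}, \eqref{e:mollified} and the bound $|w|\leq C\ell\tau$ give
\[
|\nabla u^Tz|\leq6H\ell^2+C\ell\tau^2\leq C\ell\tau^2.
\]
Near $x$ we have $v_{q+1}=u+\chi z$, and so
\[
v_{q+1}^\sharp e-u^\sharp e=\chi\,(V^\sharp e-u^\sharp e)+2\sym\big((\nabla u^Tz)\otimes\nabla\chi\big)+(\chi z)^\sharp e-\chi\,z^\sharp e.
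\]
At $x$ each of the four terms is bounded by $C\tau^2$, as required. Since $\tau^2=\delta'/K$, property $(2)_{q+1}$ holds once $K\geq C\kappa^{-2}$.

\emph{Verification of $(3)_{q+1}$.} On $U$ we have $v_{q+1}-V=(1-\chi)(v-V)$. This map vanishes near $\{r\geq\delta'\}$, and elsewhere $A=\tau$. By \eqref{e:V} its gradient is therefore bounded by $C\tau$. Hence, for $x,y\in U$ with $|x-y|\leq\ell_{q+1}=K^{-3}\ell$,
\[
|\nabla v_{q+1}(x)-\nabla v_{q+1}(y)|\leq C\tau+C\delta^{1/2}K\ell^{-1}\ell_{q+1}\leq C\tau.
\]
If one of the two points lies outside $U$, then by \eqref{e:small} both lie outside $\supp r$. There $v_{q+1}=u$, and the same bound holds. Thus $(3)_{q+1}$ is true once $K\geq C^2\kappa^{-2}$. We fix $K$ accordingly, and the induction is complete.

\medskip
{\bf Step 5. Conclusion.}
By $(4)_q$ the maps $v_q$ converge in $C^1$ to some $\bar u$. We have $\|\nabla\bar u-\nabla u\|_0\leq\frac1{4\gamma}$ and $\|\bar u-u\|_0\leq\frac{\ell_0}{4\gamma}\leq\eps$. By $(2)_q$, $\bar u^\sharp e=u^\sharp e+r\,\Id$. By $(1)_q$, the maps $\bar u$ and $u$ agree to first order on $\{r=0\}$. Finally, $\|\nabla\bar u-\nabla v_q\|_0\leq2\bar C\delta_q^{1/2}$. So if $\ell_{q+1}<|x-y|\leq\ell_q$, then $(3)_q$ yields
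\[
|\nabla\bar u(x)-\nabla\bar u(y)|\leq(1+4\bar C)\,\delta_q^{1/2}\leq(1+4\bar C)\,(K^3/\sigma)^{1/2}|x-y|^{1/2}.
\]
As $\nabla\bar u$ is bounded, this proves $\bar u\in C^{1,1/2}(\bar\Omega,\R^m)$.
\end{proof}

The map $\bar u$ is as regular as $u$, and its induced metric is again Lipschitz. The passage to manifolds is therefore immediate.

\begin{proposition}\label{p:manifold}
Let $\mathcal N$, $S$, $\rho$ be as in Lemma \ref{l:charts}. Let $u\in C^{1,1/2}_{loc}(\mathcal N,\R^m)$ be an immersion such that $u^\sharp e$ is locally Lipschitz, and let $\eps>0$. Then there is $\bar u\in C^{1,1/2}_{loc}(\mathcal N,\R^m)$ with $\|\bar u-u\|_0\leq\eps$ and
\[
\bar u^\sharp e=u^\sharp e+\rho S,\qquad\bar u=u\ \text{ and }\ d\bar u=du\ \text{ on }\{\rho=0\}.
\]
If $\mathcal N$ is compact and $u$ is an embedding, then $\bar u$ can be taken to be an embedding.
\end{proposition}

\begin{proof}
Decompose $\rho S$ as in Lemma \ref{l:charts}. Choose $\gamma$ such that
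\[
\gamma^{-2}\Id\leq u^\sharp e\leq u^\sharp e+\rho S\leq\gamma^2\Id
\]
on each of the finitely many closed ellipsoids. After splitting every term $r\,\Id$ into equal parts, we may assume that $r\leq\delta_*(n,m,\gamma)$. Now add the terms one at a time by Proposition \ref{p:local}, leaving the map unchanged outside the current ellipsoid. Every intermediate metric is locally Lipschitz and lies between $u^\sharp e$ and $u^\sharp e+\rho S$, so the same $\gamma$ serves throughout.

For the last claim it is enough to check that one such step, from $u$ to $\bar u$, preserves injectivity when its $\eps$ is small. By the uniform continuity of $\nabla u$ there is $d>0$ such that, for $x\in\supp r$, the ball $B_d(x)$ lies in the ellipsoid and $|u(x)-u(y)|\geq\frac1{2\gamma}|x-y|$ for $y\in B_d(x)$. For these pairs, $|\bar u(x)-\bar u(y)|\geq\frac1{4\gamma}|x-y|$. For $x\in\supp r$ and $y\in\mathcal N\setminus B_d(x)$, compactness gives $|u(x)-u(y)|\geq c>0$, so $\bar u(x)\neq\bar u(y)$ if $2\eps<c$. Outside $\supp r$ we have $\bar u=u$.
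\end{proof}

\section{Proof of Theorem \ref{t:main}~(2): Flexibility part}\label{s:flexibility}

{\bf Step 1. Short extension.}
As in Section \ref{s:rigidity}, write $\partial_t=\alpha\nu+Y$ on $\Sigma$. Since $g\in C^1$, the map $W=\alpha\mu+df(Y)$ belongs to $C^1(\Sigma,\R^m)$.

There is a $C^2$ map $Z$, defined near $\Sigma$, with $Z=0$ and $\partial_tZ=W$ on $\Sigma$. We recall the classical construction (cf.\ \cite[Section 1.3]{Hor90}). By a partition of unity we may assume that $W$ is supported in a chart of $\Sigma$. With a mollifier $\phi$ on $\R^{n-1}$, put $Z(x,t)=t\int W(x+ty)\phi(y)\,dy$. An integration by parts gives
\[
\partial_iZ=-\int W(x+ty)\,\partial_i\phi(y)\,dy,\qquad\partial_tZ=\int W(x+ty)\big(\phi-\operatorname{div}(y\phi)\big)(y)\,dy,
\]
and both expressions are $C^1$ in $(x,t)$.

For a constant $N>0$ define the $C^2$ map
\[
u_0(p,t)=f(p)+Z(p,t)-Nt^2\mu(p).
\]
On $\Sigma$ we have $u_0=f$ and $du_0(\nu)=\mu$. By \eqref{e:HW}, the $C^1$ tensor $\mathcal D=g-u_0^\sharp e$ therefore vanishes at the points of $\Sigma$.

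We claim that $\partial_t\mathcal D$ is positive definite along $\Sigma$ if $N$ is large. Take coordinates as in Section \ref{s:rigidity}. Differentiating $\langle\partial_1f,W\rangle=g_{1t}$ along $\Sigma$ and using \eqref{e:gauss}, we find at $t=0$
\begin{align*}
\partial_t\mathcal D_{11}=\partial_tg_{11}-2\langle\partial_1f,\partial_1W\rangle&=\partial_tg_{11}-2\partial_1g_{1t}+2\langle\partial_1^2f,W\rangle\\
&=2\alpha\big(\langle\mu,\bar L_{11}\rangle-L_{11}\big)>0.
\end{align*}
The direction $\partial_1$ is arbitrary, so $\partial_t\mathcal D$ is positive definite on $T\Sigma$. At $t=0$, the only derivative of $u_0$ of order at most two which involves $N$ is $\partial_t^2u_0=\partial_t^2Z-2N\mu$. Since $\langle\mu,\partial_if\rangle=0$ and $\langle\mu,W\rangle=\alpha$, it follows that
\[
\partial_t\mathcal D|_{t=0}=Q+4N\alpha\,dt^2,
\]
where $Q$ is continuous, independent of $N$, and positive definite on $T\Sigma$. As $\Sigma$ is compact and $\alpha>0$, the claim follows.

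Fix such an $N$. Then
\[
g-u_0^\sharp e=tS,\qquad S(p,t):=\int_0^1\partial_t\mathcal D(p,st)\,ds.
\]
For small $\epsilon_1>0$, the tensor $S$ is continuous and positive definite on $\mathcal N=\Sigma\times\,]-2\epsilon_1,2\epsilon_1[$, and $u_0$ is an immersion of $\mathcal N$.

\medskip
{\bf Step 2. Isometric extension.}
Let $0\leq\psi\in C_c^\infty(]-2\epsilon_1,2\epsilon_1[)$ equal $1$ on $[0,\epsilon_1]$, and set $\rho=\psi(t)\max\{t,0\}$. The tensor $\rho S$ equals $\psi\mathcal D$ for $t\geq0$ and vanishes for $t\leq0$, so it is Lipschitz. Proposition \ref{p:manifold}, applied to $u_0$, gives an immersion $u\in C^{1,1/2}_{loc}(\mathcal N,\R^m)$ with
\[
u^\sharp e=g\ \text{ on }\Sigma\times[0,\epsilon_1],\qquad u=f\ \text{ and }\ du(\nu)=\mu\ \text{ on }\Sigma.
\]

It remains to see that $u$ is injective on $\Sigma\times[0,\epsilon]$ for some $0<\epsilon\leq\epsilon_1$. If not, there are points $x_j\neq y_j$ with $u(x_j)=u(y_j)$ which converge to points $x,y\in\Sigma$. Then $f(x)=f(y)$, hence $x=y$. This is impossible, because a $C^1$ immersion is locally injective. Thus $u\in\mathcal I^{1/2}_m(\Sigma_\epsilon^+)$, and the strict inequality in Theorem \ref{t:main}~(2) follows from $du(\nu)=\mu$ and \eqref{e:HW}. \qed

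\section{Proof of Theorem \ref{t:global}}\label{s:global}

Extending $\mathcal M$ and $g$ if necessary, we assume that $\mathcal M$ is closed. By Whitney's embedding theorem there is a smooth embedding $u_0:\mathcal M\to\R^{2n+1}\subset\R^{n+2n_*}$. For all small $\eps>0$ the Lipschitz tensor $S=g-(\eps u_0)^\sharp e$ is positive definite. Proposition \ref{p:manifold}, with $\rho=1$, gives a $C^{1,1/2}$ isometric embedding of $(\mathcal M,g)$ at uniform distance at most $\eps$ from $\eps u_0$. The diameters of the images are positive and tend to zero with $\eps$. Hence infinitely many of these embeddings are pairwise noncongruent. \qed

\end{document}
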